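\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{example}{Example}

\renewcommand{\theta}{\vartheta}
\renewcommand{\phi}{\varphi}
\newcommand{\D}{\mathrm{d}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\I}{\mathcal{I}_\nu}
\newcommand{\M}{\mathcal{M}_\nu}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dom}{dom}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
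\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A short proof of the central limit theorem for the reaction
parameter in semi-linear SPDEs under small diffusivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gaudlitz and Rei{\ss} showed that the maximum-likelihood estimator of the
reaction intensity in a semi-linear stochastic partial differential equation
(SPDE) is asymptotically normal as the diffusivity tends to zero, and they
determined its rate. We give a self-contained proof of both statements from
It\^o calculus and Banach's fixed point theorem. The square root of the observed
Fisher information is a Lipschitz function of the stochastic convolution,
uniformly in the diffusivity, and its variance therefore stays bounded. Neither
Malliavin calculus nor a Green function is needed, and the argument covers every
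Lipschitz reaction term on a Hilbert space.

\medskip\noindent
\emph{MSC:} Primary 60H15, 62F12.\\
\emph{Keywords:} Maximum likelihood estimation, observed Fisher information,
Gaussian concentration, fractional heat equation.
\end{abstract}

\section{Introduction}

\subsection{Overview}

On a fixed time interval, one trajectory of a parabolic SPDE typically determines
the diffusivity but not the reaction term, see \cite{HR95} and the survey
\cite{Cia18}. The reaction term does become visible when the diffusivity is
small. We study this regime for the equation
\begin{equation}\label{eq:SPDE}
  \D X_t=\nu AX_t\,\D t+\theta F(X_t)\,\D t+B\,\D W_t,\qquad t\in[0,T],
\end{equation}
in a Hilbert space $\HH$. Here $A$ generates a semi-group $(S_t)_{t\ge0}$, $W$ is
a cylindrical Brownian motion, the reaction intensity $\theta\in\mathbb R$ is
unknown, and the diffusivity $\nu>0$ tends to zero.

The main theorem of Gaudlitz and Rei{\ss} \cite[Theorem 2.3]{GR} is a central
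limit theorem (CLT) for the maximum-likelihood estimator (MLE) of $\theta$,
together with its rate. Both parts concern the observed Fisher information
$\I=\int_0^T\norm{B^{-1}F(X_t)}^2\,\D t$. To show that $\I$ concentrates, they
apply the Poincar\'e inequality on Wiener space. This requires a random field
solution, an equation for its Malliavin derivative and a Picard scheme for that
equation \cite[Lemmas 2.10, 2.11, B.1, B.2]{GR}. To find the order of $\E[\I]$,
they split $X$ into a linear and a non-linear part and show that the former
dominates on a short time interval \cite[Lemmas 2.12, B.4]{GR}. Subsequent work
on non-parametric versions of the problem \cite{Gau23,AG25} also relies on
Malliavin calculus, through the Clark--Ocone formula and density estimates.

We prove the full theorem with two observations in place of these steps. The
first is to study $\I^{1/2}$ instead of $\I$. Being a norm of $F(X)$, it is a
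globally Lipschitz function of the stochastic convolution $\bar X$ in
$L^2([0,T],\HH)$, so the solution never has to be differentiated. The covariance
of $\bar X$ has a diverging trace as $\nu\to0$, but a bounded operator norm, and
only the operator norm enters the variance bound for Lipschitz functions. The
second observation is that the mild equation can be solved for $\bar X$. The
triangle inequality then bounds $\I$ from below on all of $[0,T]$ at once.

The tools themselves are classical. From \cite{GR} we keep the reduction to
concentration of $\I$, the idea of using a Gaussian variance inequality, and the
comparison with $\bar X$. We need the Poincar\'e inequality only for Lipschitz
functions, and we include its proof by the Brownian argument going back to
\cite{CIS76}. The weighted norm in the fixed point step is due to Bielecki
\cite{Bie56}, and the stopping argument in the last step is the usual proof of
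the CLT for stochastic integrals, as in \cite[Chapter 1]{Kut04}. Concentration of
Lipschitz functionals of diffusions and SPDEs is well known from transportation
inequalities \cite{DGW04,WZ06,KS19}. What matters here is uniformity in $\nu$.
The constants in \cite{KS19}, for instance, contain the squared space-time
$L^2$-norm of the heat kernel, which diverges as $\nu\to0$.

Subsection \ref{sec:setting} lists the assumptions and compares them with those
of \cite{GR}. The theorem is stated in Subsection \ref{sec:CLT} and proved in
Subsection \ref{sec:steps}. Appendix \ref{sec:proofs} contains the proofs of all
lemmas. No result of \cite{GR} is used.

\subsection{Setting and guiding example}\label{sec:setting}

The notation $a\lesssim b$ means $\limsup_{\nu\to0}a(\nu)/b(\nu)<\infty$, and
$a\sim b$ means that $a\lesssim b$ and $b\lesssim a$. The space $\HH$ is real,
separable and infinite-dimensional. Its norm and the operator norm are both
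written $\norm{\cdot}$, and $\norm{\cdot}_{\HS}$ is the Hilbert--Schmidt norm.

Throughout, $(S_t)_{t\ge0}$ is a strongly continuous contraction semi-group and
$B$ is a bounded operator with a bounded inverse. The process $(W_t)_{t\ge0}$ is
a cylindrical Brownian motion for a filtration $(\mathcal F_t)_{t\ge0}$, and
$X_0$ is $\mathcal F_0$-measurable with $\E[\norm{X_0}^2]<\infty$. Only $\nu$
varies. Put
\[
  \phi(\nu)\coloneqq\int_0^T\norm{S_{\nu t}}_{\HS}^2\,\D t,\qquad
  \bar X_t\coloneqq\int_0^tS_{\nu(t-s)}B\,\D W_s .
\]
Since $B$ is invertible, $\phi(\nu)<\infty$ is exactly the condition for the
linear part $\bar X$ to be defined as an $\HH$-valued process.

\begin{assumption}\label{ass:lip}
The map $F\colon\HH\to\HH$ is Lipschitz with constant $L$. For each $\nu>0$ we
have $\phi(\nu)<\infty$, and $X$ is a continuous adapted weak solution of
\eqref{eq:SPDE} with
\begin{equation}\label{eq:mild}
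  X_t=S_{\nu t}X_0+\theta\int_0^tS_{\nu(t-s)}F(X_s)\,\D s+\bar X_t,
  \qquad t\in[0,T].
\end{equation}
\end{assumption}

As usual, being a weak solution means that for all $w\in\dom(A^*)$
\begin{equation}\label{eq:weak}
  \D\ip{X_t}{w}=\big(\nu\ip{X_t}{A^*w}+\theta\ip{F(X_t)}{w}\big)\,\D t
  +\ip{B^*w}{\D W_t}.
\end{equation}
The next condition serves only to identify the rate.

\begin{assumption}\label{ass:lower}
There is $d>0$ such that $\norm{F(z)}\ge d\norm{z}$ for all $z\in\HH$.
\end{assumption}

\begin{remark}\label{rem:compare}
These conditions are weaker than those of \cite[Theorem 2.3]{GR}. There,
$\HH=L^2(\Lambda)$ for a bounded domain $\Lambda$, the contraction semi-group is
analytic and has a Green function, $B$ is a multiplication operator, and
$\E[e^{\norm{X_0}^2}]<\infty$. Assumption 1.6 of \cite{GR} comprises
well-posedness in the above sense, Malliavin differentiability, and
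$F(z)=f\circ z$ for some $f\in C^1(\mathbb R)$ with bounded derivative. It thus
gives Assumption \ref{ass:lip} with $L=\norm{f'}_\infty$. Assumption
\ref{ass:lower} is the lower bound in Assumption 1.8 of \cite{GR}.
\end{remark}

\begin{example}[Fractional heat equation]
As in \cite{GR}, take $\HH=L^2((0,l))$, $X_0=0$ and $A=-(-\Delta)^{\alpha/2}$,
where $\Delta$ is the Dirichlet Laplacian and $\alpha\in(1,2]$. Let $Bz=\sigma z$
with $\sigma$ and $1/\sigma$ bounded, and let $F(z)=f\circ z$ with $f$ Lipschitz.
The eigenvalues of $-A$ are $(k\pi/l)^\alpha$, so
\[
  \phi(\nu)\sim\sum_{k\ge1}\min\{1,(\nu k^\alpha)^{-1}\}\sim\nu^{-1/\alpha}.
\]
Assumption \ref{ass:lip} holds by the standard theory \cite[Chapter 7]{DZ14}, and
Assumption \ref{ass:lower} holds if $\abs{f(x)}\ge d\abs{x}$ for all $x$.
\end{example}

\section{Main results}\label{sec:main}

We recall the estimator, state the CLT and then reduce it to two claims about
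$\I^{1/2}$. Assumption \ref{ass:lip} is in force from now on.

\subsection{The estimator and the CLT}\label{sec:CLT}

Write
\[
  v_t\coloneqq B^{-1}F(X_t),\qquad
  \I\coloneqq\int_0^T\norm{v_t}^2\,\D t,\qquad
  \M\coloneqq\int_0^T\ip{v_t}{\D W_t}.
\]
Choose an orthonormal basis $(e_k)_{k\ge1}$ of $\HH$ inside the dense subspace
$B^*\dom(A^*)$ and set $w_k\coloneqq(B^*)^{-1}e_k$. The MLE of \cite{GR} is
\begin{equation}\label{eq:MLE}
  \hat\theta_\nu\coloneqq\frac1{\I}\sum_{k=1}^\infty\int_0^T\ip{v_t}{e_k}
  \big(\D\ip{X_t}{w_k}-\nu\ip{X_t}{A^*w_k}\,\D t\big)
\end{equation}
on $\{\I>0\}$, with an arbitrary value on $\{\I=0\}$. The series gives a meaning
to the formal integral $\int_0^T\ip{v_t}{B^{-1}[\D X_t-\nu AX_t\,\D t]}$. We use
only this formula, and not its origin in Girsanov's theorem.

\begin{lemma}\label{lem:error}
The series in \eqref{eq:MLE} converges in probability, and
$\hat\theta_\nu-\theta=\M/\I$ on $\{\I>0\}$.
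\end{lemma}

By Remark \ref{rem:compare}, the following result contains
\cite[Theorem 2.3]{GR}.

\begin{theorem}\label{thm:CLT}
Let Assumption \ref{ass:lip} hold.
\begin{enumerate}
\item[(i)] If $\E[\I]\to\infty$ as $\nu\to0$, then
\[
  \E[\I]^{1/2}(\hat\theta_\nu-\theta)\xrightarrow{d}N(0,1).
\]
\item[(ii)] If Assumption \ref{ass:lower} holds, then $\E[\I]\sim\phi(\nu)$ and
$\phi(\nu)\to\infty$ as $\nu\to0$.
\end{enumerate}
\end{theorem}

The confidence intervals of \cite[Corollary 2.4]{GR} follow as well.

\begin{corollary}\label{cor:CI}
In the situation of Theorem \ref{thm:CLT}(i),
$\I^{1/2}(\hat\theta_\nu-\theta)\xrightarrow{d}N(0,1)$. Hence, if $a\in(0,1)$ and
$q$ is the $(1-a/2)$-quantile of $N(0,1)$, the interval with endpoints
$\hat\theta_\nu\pm q\,\I^{-1/2}$ covers $\theta$ with probability tending to
$1-a$.
\end{corollary}

\begin{example}[continued]
If $\abs{f(x)}\ge d\abs{x}$, the rate is $\phi(\nu)^{-1/2}\sim\nu^{1/(2\alpha)}$.
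The function $f$ need not be differentiable.
\end{example}

\subsection{Steps in the proof of the CLT}\label{sec:steps}

Set $R_\nu\coloneqq\I^{1/2}$ and $r_\nu\coloneqq\E[\I]^{1/2}$. The first claim
says that the fluctuations of $R_\nu$ stay bounded, however large $R_\nu$ itself
becomes. The second claim gives its size.

\begin{claim}\label{claim:var}
We have $r_\nu<\infty$ and $\Var(R_\nu)\le c^2$ for a constant $c\ge0$
independent of $\nu$.
\end{claim}

\begin{claim}\label{claim:rate}
Under Assumption \ref{ass:lower}, $r_\nu^2\sim\phi(\nu)$.
\end{claim}

\subsubsection{Lipschitz dependence on the linear part}

We work in the Hilbert space $\LL\coloneqq L^2([0,T],\HH)$, on which $F$ and $B$
act pointwise in time. Define
\[
  \xi_t\coloneqq S_{\nu t}X_0,\qquad
  (Ku)_t\coloneqq\int_0^tS_{\nu(t-s)}u_s\,\D s,\quad u\in\LL .
\]
As the semi-group is contractive, $\norm{\xi}_\LL^2\le T\norm{X_0}^2$ and
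$\norm{Ku}_\LL\le T\norm{u}_\LL$ for every $\nu$. In this notation
$R_\nu=\norm{B^{-1}F(X)}_\LL$, and \eqref{eq:mild} becomes
\begin{equation}\label{eq:path}
  X=\xi+\bar X+\theta KF(X).
\end{equation}

\begin{lemma}\label{lem:lip}
There are deterministic functions $g_\nu\colon\LL\to[0,\infty)$ and a constant
$C$ independent of $\nu$ such that $g_\nu$ is $C$-Lipschitz, $g_\nu(0)\le C$ and
$R_\nu=g_\nu(\xi+\bar X)$ almost surely.
\end{lemma}

The linear part is large in norm, but has bounded variance in every direction.

\begin{lemma}\label{lem:linear}
For each $h\in\LL$, the variable $\ip{\bar X}{h}_\LL$ is centred Gaussian with
variance at most $T^2\norm{B}^2\norm{h}_\LL^2$. Moreover,
\[
  \tfrac12T\norm{B^{-1}}^{-2}\phi(\nu)\le\E[\norm{\bar X}_\LL^2]
  \le T\norm{B}^2\phi(\nu),
\]
and $\phi(\nu)\to\infty$ as $\nu\to0$.
\end{lemma}

Lemma \ref{lem:lip} gives $R_\nu\le C(1+\norm{\xi}_\LL+\norm{\bar X}_\LL)$. By
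Lemma \ref{lem:linear}, therefore,
\begin{equation}\label{eq:upper}
  r_\nu^2\le3C^2\big(1+T\,\E[\norm{X_0}^2]+T\norm{B}^2\phi(\nu)\big)<\infty .
\end{equation}

\subsubsection{Gaussian variance bound}

\begin{lemma}\label{lem:gauss}
Let $G$ be a random element of $\LL$ with $\E[\norm{G}_\LL^2]<\infty$. Suppose
that, for some $\rho\ge0$ and every $h\in\LL$, the variable $\ip{G}{h}_\LL$ is
centred Gaussian with variance at most $\rho^2\norm{h}_\LL^2$. Then
$\Var(g(G))\le C^2\rho^2$ for every $C$-Lipschitz function
$g\colon\LL\to\mathbb R$.
\end{lemma}

\begin{proof}[Proof of Claim \ref{claim:var}]
Finiteness is \eqref{eq:upper}. Lemmas \ref{lem:lip}--\ref{lem:gauss} show that
$\Var(g_\nu(\bar X))\le C^2T^2\norm{B}^2$ and
$\abs{R_\nu-g_\nu(\bar X)}\le C\norm{\xi}_\LL$. By the triangle inequality for
standard deviations,
\[
  \Var(R_\nu)^{1/2}\le CT\norm{B}+C\big(T\,\E[\norm{X_0}^2]\big)^{1/2}
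  \eqqcolon c.\qedhere
\]
\end{proof}

\subsubsection{Solving for the linear part}

\begin{proof}[Proof of Claim \ref{claim:rate}]
Since $\phi(\nu)\to\infty$, the bound \eqref{eq:upper} gives
$r_\nu^2\lesssim\phi(\nu)$. Conversely, solve \eqref{eq:path} for $\bar X$ and
use $d\norm{X}_\LL\le\norm{F(X)}_\LL\le\norm{B}R_\nu$ to get
\[
  \norm{\bar X}_\LL
  \le\norm{\xi}_\LL+\norm{X}_\LL+\abs{\theta}T\norm{F(X)}_\LL
  \le\sqrt T\norm{X_0}+\big(d^{-1}+\abs{\theta}T\big)\norm{B}R_\nu .
\]
Taking second moments and applying Lemma \ref{lem:linear} yields
$\phi(\nu)\lesssim1+r_\nu^2$. As $\phi(\nu)\to\infty$, this means
$\phi(\nu)\lesssim r_\nu^2$.
\end{proof}

\subsubsection{Proof of the theorem and its corollary}

We use the martingale CLT in the following explicit form.

\begin{lemma}\label{lem:stop}
If $0<r_\nu<\infty$, there is a standard Gaussian variable $N_\nu$ with
\[
  \E\big[(\M/r_\nu-N_\nu)^2\big]=\E\big[\abs{\I/r_\nu^2-1}\big].
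\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:CLT}]
Part (ii) is Claim \ref{claim:rate} together with Lemma \ref{lem:linear}. For
part (i), note that $0\le\E[R_\nu]\le r_\nu$. Claim \ref{claim:var} thus gives
\[
  \E[(R_\nu-r_\nu)^2]=2r_\nu\big(r_\nu-\E[R_\nu]\big)
  \le2\big(r_\nu^2-\E[R_\nu]^2\big)=2\Var(R_\nu)\le2c^2 .
\]
We have $\I-r_\nu^2=(R_\nu-r_\nu)(R_\nu+r_\nu)$ and
$\E[(R_\nu+r_\nu)^2]\le4r_\nu^2$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:LLN}
  \E\big[\abs{\I/r_\nu^2-1}\big]\le2\sqrt2\,c/r_\nu\longrightarrow0 .
\end{equation}
Lemma \ref{lem:stop} now shows that $\M/r_\nu\xrightarrow{d}N(0,1)$. By
\eqref{eq:LLN}, the event $\{\I>0\}$ has probability tending to one. On this
event, Lemma \ref{lem:error} gives
\[
  r_\nu(\hat\theta_\nu-\theta)=\frac{\M}{r_\nu}\cdot\frac{r_\nu^2}{\I}.
\]
The last factor tends to $1$ in probability, and Slutsky's lemma proves (i).
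\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:CI}]
Multiply $r_\nu(\hat\theta_\nu-\theta)$ by $R_\nu/r_\nu$, which tends to $1$ in
probability by \eqref{eq:LLN}.
\end{proof}

\appendix
\section{Proofs for Section \ref{sec:main}}\label{sec:proofs}

\subsection{Proof of Lemma \ref{lem:error}}

We have $B^*w_k=e_k$ and $\ip{F(X_t)}{w_k}=\ip{v_t}{e_k}$. By \eqref{eq:weak},
the $n$-th partial sum of the series in \eqref{eq:MLE} is therefore
\[
  \theta\int_0^T\norm{P_nv_t}^2\,\D t+\int_0^T\ip{P_nv_t}{\D W_t},
\]
where $P_n$ is the orthogonal projection onto the span of $e_1,\dots,e_n$. The
paths of $v$ are continuous, so $\norm{v-P_nv}_\LL\to0$ almost surely by
dominated convergence. Hence the partial sums tend to $\theta\I+\M$ in
probability.\qed

\subsection{Proof of Lemma \ref{lem:lip}}

Put $\lambda\coloneqq2\abs{\theta}L$ and
$\abs{u}_\lambda^2\coloneqq\int_0^Te^{-2\lambda t}\norm{u_t}^2\,\D t$. Then
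$\abs{u}_\lambda\le\norm{u}_\LL\le e^{\lambda T}\abs{u}_\lambda$, and $F$ is
$L$-Lipschitz for the norm $\abs{\cdot}_\lambda$. Since
\[
  e^{-\lambda t}\norm{(Ku)_t}
  \le\int_0^te^{-\lambda(t-s)}\,e^{-\lambda s}\norm{u_s}\,\D s,
\]
Young's convolution inequality gives
\[
  \abs{\theta}L\abs{Ku}_\lambda
  \le\frac\lambda2\Big(\int_0^Te^{-\lambda t}\,\D t\Big)\abs{u}_\lambda
  \le\frac12\abs{u}_\lambda .
\]
For each $y\in\LL$, the map $u\mapsto F(y+\theta Ku)$ is thus a contraction of
$(\LL,\abs{\cdot}_\lambda)$. Its unique fixed point $U(y)$ satisfies
\begin{align*}
  \abs{U(y)-U(y')}_\lambda&\le L\abs{y-y'}_\lambda
    +\tfrac12\abs{U(y)-U(y')}_\lambda,\\
  \abs{U(0)}_\lambda&\le\sqrt T\norm{F(0)}+\tfrac12\abs{U(0)}_\lambda .
\end{align*}
Consequently $g_\nu(y)\coloneqq\norm{B^{-1}U(y)}_\LL$ is $C$-Lipschitz with
$g_\nu(0)\le C$, where
\[
  C\coloneqq2e^{\lambda T}\norm{B^{-1}}\max\big\{L,\sqrt T\norm{F(0)}\big\}.
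\]
Applying $F$ to both sides of \eqref{eq:path} shows that $F(X)=U(\xi+\bar X)$,
and so $R_\nu=g_\nu(\xi+\bar X)$.\qed

\subsection{Proof of Lemma \ref{lem:linear}}

The deterministic integrand $B^*S_{\nu(t-s)}^*h_t$ has norm at most
$\norm{B}\norm{h_t}$, so the stochastic Fubini theorem applies:
\[
  \ip{\bar X}{h}_\LL
  =\int_0^T\!\!\int_0^t\ip{B^*S_{\nu(t-s)}^*h_t}{\D W_s}\,\D t
  =\int_0^T\ip{B^*(K^*h)_s}{\D W_s}.
\]
This Wiener integral is centred Gaussian with variance
$\norm{B^*K^*h}_\LL^2\le T^2\norm{B}^2\norm{h}_\LL^2$.

By It\^o's isometry,
$\E[\norm{\bar X}_\LL^2]=\int_0^T\!\int_0^t\norm{S_{\nu s}B}_{\HS}^2\,\D s\,\D t$.
The two-sided bound follows from
\begin{gather*}
  \norm{B^{-1}}^{-1}\norm{S_{\nu s}}_{\HS}\le\norm{S_{\nu s}B}_{\HS}
    \le\norm{B}\norm{S_{\nu s}}_{\HS},\\
  \frac tT\,\phi(\nu)\le\int_0^t\norm{S_{\nu s}}_{\HS}^2\,\D s\le\phi(\nu).
\end{gather*}
The second line holds because contractivity makes
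$s\mapsto\norm{S_{\nu s}}_{\HS}$ non-increasing.

Finally, strong continuity gives for every $n$
\[
  \liminf_{\nu\to0}\phi(\nu)
  \ge\lim_{\nu\to0}\sum_{k=1}^n\int_0^T\norm{S_{\nu t}e_k}^2\,\D t=nT .
\]
Hence $\phi(\nu)\to\infty$.\qed

\subsection{Proof of Lemma \ref{lem:gauss}}

Let $G_n$ be the projection of $G$ onto the span of the first $n$ vectors of an
orthonormal basis of $\LL$, and identify this span with $\mathbb R^n$. As
$\E[\norm{G-G_n}_\LL^2]\to0$, we have $g(G_n)\to g(G)$ in mean square, so it
suffices to bound $\Var(g(G_n))$. The vector $G_n$ is centred Gaussian, and its
covariance matrix $Q$ satisfies $\norm{Q}\le\rho^2$. Hence $g(G_n)$ has the law
of $\psi(\beta_1)$, where $\beta$ is a standard Brownian motion in $\mathbb R^n$
and $\psi(x)\coloneqq g(Q^{1/2}x)$ is $C\rho$-Lipschitz.

The function $p(t,x)\coloneqq\E[\psi(x+\beta_{1-t})]$ is continuous on
$[0,1]\times\mathbb R^n$ and $C\rho$-Lipschitz in $x$. For $t<1$ it is a
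convolution with the heat kernel, so it is smooth and solves
$\partial_tp+\frac12\Delta p=0$. It\^o's formula and isometry give
\[
  \E\big[(p(t,\beta_t)-p(0,0))^2\big]
  =\E\Big[\int_0^t\abs{\nabla p(s,\beta_s)}^2\,\D s\Big]\le C^2\rho^2,
  \qquad t<1 .
\]
Here $p(0,0)=\E[\psi(\beta_1)]$, and $p(t,\beta_t)\to\psi(\beta_1)$ almost surely
as $t\uparrow1$. Fatou's lemma yields $\Var(\psi(\beta_1))\le C^2\rho^2$.\qed

\subsection{Proof of Lemma \ref{lem:stop}}

Extend $v$ by $v_t\coloneqq e_1$ for $t>T$. Put
$m_t\coloneqq\int_0^t\ip{v_s}{\D W_s}$, with quadratic variation
$\langle m\rangle_t=\int_0^t\norm{v_s}^2\,\D s$. The stopping time
$\tau\coloneqq\inf\{t\ge0:\langle m\rangle_t=r_\nu^2\}$ is at most $T+r_\nu^2$,
and $\langle m\rangle_\tau=r_\nu^2$. For $a\in\mathbb R$, It\^o's formula shows
that
\[
  \exp\big(\mathrm ia\,m_{t\wedge\tau}
  +\tfrac12a^2\langle m\rangle_{t\wedge\tau}\big),\qquad t\ge0,
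\]
is a local martingale. It is bounded, hence a martingale, and therefore
$\E[e^{\mathrm iam_\tau}]=e^{-a^2r_\nu^2/2}$. Thus $N_\nu\coloneqq m_\tau/r_\nu$
is standard Gaussian. By It\^o's isometry,
\[
  \E[(\M-m_\tau)^2]
  =\E\Big[\int_{T\wedge\tau}^{T\vee\tau}\norm{v_s}^2\,\D s\Big]
  =\E\big[\abs{\I-r_\nu^2}\big].
\]
Dividing by $r_\nu^2$ finishes the proof.\qed

\end{document}
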